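# Free Deterministic Equivalents for the Capacity Region of the Two-User MIMO Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user multi-input multi-output (MIMO) broadcast channel with correlated Rayleigh fading, when the base station has $M$ antennas and knows only the fading statistics. We show that Marton coding with Gaussian inputs achieves the whole capacity region up to $o(M)$, at every fixed signal-to-noise ratio, and we express the region through free deterministic equivalents. The transmit correlations need not commute. They are required to share a decomposition into blocks of size at most two. This covers jointly correlated channels with a common beam basis, dual-polarized beam-domain channels, and flat correlations on an arbitrary pair of subspaces. When one user's channel is known to the base station, we obtain the sum capacity and one side of the boundary up to $o(M)$ without the block condition. The converse holds for all codes of all blocklengths. It combines a deterministic equivalent for arbitrary input distributions with a new Gaussian extremal inequality.

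## I. Introduction

Large antenna arrays are often operated with statistical channel state information at the transmitter (CSIT). For the uplink, Lu, Gao and Xiao [1] used free deterministic equivalents to evaluate the sum capacity of jointly correlated channels [2]. Gaussian inputs are known to be optimal there, so the task is to compute an expected log-determinant. In the downlink the optimal coding scheme is itself unknown, and a deterministic equivalent has so far described only the rate of a chosen scheme.

Earlier work on the broadcast channel falls into four groups.

- With perfect CSIT, the capacity region was found by Weingarten, Steinberg and Shamai [3]. Geng and Nair [4] added a common message.
- For single-antenna fading channels without CSIT, bounds within a constant gap are known [5], [6].
- At high signal-to-noise ratio (SNR), degrees of freedom have been studied under imperfect CSIT [7], [8], hybrid CSIT [9] and overlapping correlation eigenspaces [10].
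- At finite SNR, Bennatan and Burshtein [11] and Wu *et al.* [12] optimized dirty paper coding with a linear assignment. These are the closest schemes to ours.

To our knowledge, none of these results determines the capacity per antenna of a general nondegraded correlated fading downlink at finite SNR. Nor does the answer follow from Marton's inner bound [13], which is now known to be suboptimal in general [14].

We determine it for the class of channels described in the abstract (Theorems 3 and 4). The proof has two parts.

The first part (Theorem 1) replaces a fading channel by a deterministic Gaussian channel for an *arbitrary* input, uniformly in the blocklength. It is a form of the replica formula. It borrows the row-by-row comparison of Reeves and Pfister [15], the adaptive interpolation of Barbier and Macris [16], and the use of transport inequalities in converses from Polyanskiy and Wu [17].

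The second part (Theorem 2) is an extremal inequality for the resulting deterministic channels. It uses the channel enhancement of [3] and a known monotonicity of the minimum mean-square error (MMSE) matrix [18], [19], in the spirit of Lehec's proof of the Brascamp–Lieb inequality [20]. The new step moves five SNR matrices to a common point while preserving their order.

Section II gives the preliminaries and the problem. Section III states the main results, Section IV discusses special cases and limitations, and Section V concludes. All proofs are in Appendices A to E.

*Notations:* Logarithms are natural. The symbols $\preceq$, $\|\cdot\|$ and $\|\cdot\|_F$ denote the positive semidefinite order, the Euclidean or spectral norm, and the Frobenius norm. Gaussian vectors are proper complex, and $Z$ denotes independent standard Gaussian noise. We write $H(\cdot)$ and $h(\cdot)$ for entropy and differential entropy.

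## II. Preliminaries and Problem Formulation

### A. Gaussian Channels with Matrix SNR

Let $X$ be a bounded random vector, $\hat K=\mathbb E XX^H$, and $W$ a discrete random variable. For $x\succeq0$, put $Y_x=x^{1/2}X+Z$ and $J(x|W)=I(X;Y_x|W)$. Let $E(x|W)$ be the MMSE matrix of $X$ given $(Y_x,W)$. We omit $W$ when it is constant. SNR matrices of independent observations add, and $dJ=\operatorname{tr}(E\,dx)$ [19], [21].

For $Q\succeq0$, define
$$G(x,Q)=\log\det(I+xQ),\qquad u_Q(x)=x(I+Qx)^{-1}=\nabla_QG(x,Q).$$
The map $u_Q$ is an order isomorphism from the positive semidefinite cone onto the convex set $\mathcal U_Q=\{u\succeq0:Q^{1/2}uQ^{1/2}\prec I\}$. Direct computation gives
$$u_{Q+Q'}=u_{Q'}\circ u_Q,\qquad u_Q(x)-u_Q(x')=(I+xQ)^{-1}(x-x')(I+Qx')^{-1}.\tag{1}$$
If $\Lambda\succeq0$ and $\Lambda Q=0$, then
$$u_Q(x+\Lambda)=u_Q(x)+\Lambda,\qquad G(x+\Lambda,Q)=G(x,Q).\tag{2}$$
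We compare $X$ with a Gaussian input of covariance $Q$ through
$$\Phi_Q(x|W)=J(x|W)-G(x,Q),$$
$$\Gamma_Q(x|W)=(I+Qx)E(x|W)(I+xQ)-Q-QxQ.$$
Square brackets, as in $\Phi_Q[u]$, mean that the argument is $u=u_Q(x)$.

**Lemma 1.** We have $d\Phi_Q=\operatorname{tr}(\Gamma_Q\,du)$. The matrix $\Gamma_Q(x|W)$ is nonincreasing in $x$, and $\Gamma_Q(x|W)\preceq\Gamma_Q(x)\preceq\hat K-Q$.

*Proof:* See Appendix A.

### B. Channel Model

The base station sends $X_t\in\mathbb C^M$ at times $t=1,\dots,n$, subject to $\sum_t\mathbb E\|X_t\|^2\le nM$. Receiver $j\in\{1,2\}$ has two sets of antennas, either of which may be empty.

- The *known* antennas output $\bar H_jX_t+Z$, where $\bar H_j$ is a fixed matrix.
- The $N_j$ *fading* antennas output $\mathbf h_{jti}^HX_t+Z$, where the $\mathbf h_{jti}\sim\mathcal{CN}(0,T_{ji}/M)$ are independent over $t$ and $i$.

Let $\mathbf H_j$ and $Y_j$ be the channel and output of receiver $j$. The receiver knows $\mathbf H_j$. The base station knows only $\bar H_j$ and the $T_{ji}$. The SNR is absorbed into these matrices.

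**Assumption 1.** For a constant $\tau\ge1$, we have $N_j\le\tau M$, $\|\bar H_j\|^2\le\tau$ and
$$T_{ji}=\sum_m\ell_{jim}A_{jm},\qquad \ell_{jim}\in[0,1],\quad A_{jm}\succeq0,\quad\sum_mA_{jm}\preceq\tau I,$$
where the sum has at most $\tau M$ terms.

**Assumption 2 (paired beams).** There is an orthogonal decomposition $\mathbb C^M=\bigoplus_p\mathcal S_p$ with $\dim\mathcal S_p\le2$, and there are matrices $\bar T_{jp}\succeq0$ supported on $\mathcal S_p$, with the following property. For each $j$, the matrices $\bar H_j^H\bar H_j$ and $T_{ji}$ are nonnegative combinations of the $\bar T_{jp}$.

No relation between $\bar T_{1p}$ and $\bar T_{2p}$ is assumed. Examples are given in Section IV.

### C. Free Deterministic Equivalent

For $\gamma\in(0,1]^{N_j}$, let
$$b_j(\gamma)=\bar H_j^H\bar H_j+\frac1M\sum_i\gamma_iT_{ji},\qquad\varphi(\gamma)=\sum_i(\gamma_i-1-\log\gamma_i),$$
$$F_j(\gamma,Q)=G(b_j(\gamma),Q)+\varphi(\gamma),\qquad V_j(Q)=\min_\gamma F_j(\gamma,Q).$$
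By the Cauchy–Binet formula, $\det(I+b_j(\gamma)Q)$ is a polynomial in $\gamma$ with nonnegative coefficients. Hence $F_j$ is strictly convex in $\log\gamma$. Its minimizer solves
$$\gamma_i^{-1}=1+\frac1M\operatorname{tr}\big(T_{ji}Q(I+b_j(\gamma)Q)^{-1}\big).$$
For a Rayleigh link these are the fixed-point equations of [1], and $V_j$ is the corresponding equivalent of
$$C_j(Q)=\mathbb E\log\det(I+\mathbf H_jQ\mathbf H_j^H).$$
We need the approximation without a bound on $\|Q\|$.

**Lemma 2.** Under Assumption 1, $|C_j(Q)-V_j(Q)|\le c_\tau(M+\operatorname{tr}Q)M^{-1/6}\log(2M)$ for all $Q\succeq0$.

*Proof:* See Appendix A.

Over $n$ channel uses, $\gamma=(\gamma_{ti})$, the matrix $b_j(\gamma)$ is block diagonal in time, and $\varphi$, $F_j$, $V_j$ are summed over $t$.

### D. Problem Formulation

Each receiver wants its own independent message, with vanishing average error probability. For $\lambda_1,\lambda_2\ge0$, let $\mathcal C(\lambda)$ be the maximum of $\lambda_1R_1+\lambda_2R_2$ over the capacity region. This function determines the region.

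A *Gaussian policy* consists of a finite-valued time-sharing variable and, for each of its values, a zero-mean jointly Gaussian tuple $(U_0,U_1,U_2,X)$. Write
$$K=\operatorname{Cov}(X),\qquad Q=\operatorname{Cov}(X|U_0),\qquad Q_j=\operatorname{Cov}(X|U_0,U_j).$$
We require $\mathbb E\operatorname{tr}K\le M$, where $\mathbb E$ averages over time sharing. Put
$$r_j^0=\mathbb E[V_j(K)-V_j(Q)],\qquad r_j=\mathbb E[V_j(Q)-V_j(Q_j)],\qquad\iota=\mathbb E\,I(U_1;U_2|U_0).$$
For $\lambda_1\ge\lambda_2$, define
$$\mathcal V(\lambda)=\sup\Big\{(\lambda_1-\lambda_2)(r_1^0+r_1)+\lambda_2\big(\min\{r_1^0,r_2^0\}+r_1+r_2-\iota\big)\Big\},\tag{3}$$
with the supremum over policies with $\iota<\infty$. For $\lambda_2>\lambda_1$, exchange the users. The problem is to show that no code does better than $\mathcal V$ to first order in $M$.

## III. Main Results

### A. Deterministic Equivalent for Arbitrary Inputs

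**Theorem 1.** Let Assumption 1 hold and let $B\ge1$, $\varepsilon>0$. The following holds for $M\ge M_0(\tau,B,\varepsilon)$, every $n$, every discrete $U$, and every input $X=(X_1,\dots,X_n)$ with $\|X_t\|^2\le BM$.

(a) For every $\gamma\in(0,1]^{nN_j}$,
$$I(X;Y_j|\mathbf H_j,U)\le J(b_j(\gamma)|U)+\varphi(\gamma)+\varepsilon nM.$$

(b) There are a finite-valued $S$, jointly distributed with $(U,X)$, and a function $\beta=\beta(S)\in(0,1]^{nN_j}$, such that $H(S)\le\varepsilon nM$ and
$$I(X;Y_j|\mathbf H_j,U)\ge I(X;Y_{b_j(\beta)}|U,S)+\mathbb E\varphi(\beta)-\varepsilon nM.$$

*Proof:* See Appendix B.

### B. A Gaussian Extremal Inequality

Let $w_1,w_2\ge0$ with $w_1+w_2=1$. Call five matrices *admissible* if $0\preceq v_j\preceq u_j\preceq u_+$ for $j=1,2$ and
$$D:=u_++w_1v_1+w_2v_2-u_1-u_2\succeq0.$$
Put $a_j=u_+-u_j$. We say that they *split* if there are $f_1,f_2$ such that
$$0\preceq f_j\preceq a_j,\qquad z:=u_1+u_2-u_++f_1+f_2\succeq0,\qquad f_j\succeq w_j(z-v_j).\tag{4}$$

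**Lemma 3.** If five admissible matrices in $\mathcal U_Q$ split, then for every $X$,
$$\Phi_Q[u_+]+\sum_jw_j\Phi_Q[v_j]-\sum_j\Phi_Q[u_j]\le\operatorname{tr}\big(D(\hat K-Q)\big).\tag{5}$$

**Lemma 4.** Admissible scalars always split. Admissible $2\times2$ matrices split if, as Hermitian forms in some basis, $a_1$ and $a_2$ are diagonal and there are $\vartheta_1,\vartheta_2\in[0,1]$ with
$$(v_j)_{12}=\vartheta_j(u_j)_{12},\qquad(v_j)_{ii}\le\vartheta_j(u_j)_{ii}\ \text{ whenever }(a_j)_{ii}>0.\tag{6}$$

*Proof of Lemmas 3 and 4:* See Appendix C.

**Theorem 2.** Let $\kappa\ge1$, $0\preceq x_j\preceq b_j$ and $0\preceq Q_1\preceq Q$. Suppose that $\Lambda_0,\Lambda_1,\Lambda_2\succeq0$ satisfy
$$\begin{aligned}u_{Q_1}(b_2)-\kappa u_{Q_1}(b_1)&=\Lambda_1-\Lambda_0,&\Lambda_0Q_1&=0,\\ w_1u_Q(x_1)+w_2u_Q(x_2)-u_Q(b_2)&=\Lambda_2-\Lambda_1,&\Lambda_1(Q-Q_1)&=0.\end{aligned}\tag{7}$$
Assume one of the following.

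(i) $x_2=b_2$.

(ii) All these matrices are block diagonal with common blocks of size at most two, and on each block $x_j=\theta_jb_j$ for some $\theta_j\in(0,1]$.

Then, for every $(W,X)$,
$$\sum_jw_j\Phi_Q(x_j)-\Phi_Q(b_2)+\Phi_{Q_1}(b_2|W)-\kappa\Phi_{Q_1}(b_1|W)\le\operatorname{tr}\big(\Lambda_2(\hat K-Q)\big).\tag{8}$$

*Proof:* See Appendix D.

**Remark 1.** The input in (8) may be arbitrarily dependent across blocks. We apply the theorem directly to an entire codeword, so no single-letter outer bound is needed.

### C. Capacity Region

**Theorem 3.** For each $\tau$ there is a sequence $\delta_\tau(M)\to0$ such that every channel satisfying Assumptions 1 and 2 obeys
$$|\mathcal C(\lambda)-\mathcal V(\lambda)|\le(\lambda_1+\lambda_2)\,\delta_\tau(M)\,M\tag{9}$$
for all $\lambda_1,\lambda_2\ge0$. The lower bound on $\mathcal C(\lambda)$ is achieved by Marton coding with Gaussian inputs.

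**Theorem 4.** Let Assumption 1 hold and let $N_2=0$, so that the channel of user 2 is known. Then (9) holds for all $\lambda_1\ge\lambda_2$, without Assumption 2. In particular, it gives the sum capacity.

*Proof of Theorems 3 and 4:* See Appendix E.

**Remark 2.** The proof identifies the scheme. The input is a sum $X_0+X_1+X_2$ of independent Gaussian layers. Both receivers decode $X_0$, and $X_1$ is the private layer of the user with the larger weight. The layer $X_2$ is dirty paper coded against $X_1$ for the *deterministic* channel $b_2(\beta)$.

**Remark 3.** If $N_1=N_2=0$, then Theorem 1 and Lemma 2 hold with no error. The proof of Theorem 4 then recovers the exact optimality of Gaussian Marton coding for two users with perfect CSIT [3], [4].

## IV. Special Cases and Limitations

### A. Channels Covered

*Jointly correlated channels.* Consider the Rayleigh link of [1], [2], of the form $\mathbf U_j(\mathbf M_j\odot\mathbf W_j)\mathbf V_j^H$, with entry variances at most $\tau/M$. Multiplying the output by $\mathbf U_j^H$ makes the rows independent. Assumption 1 then holds with $A_{jm}$ equal to $\tau$ times the projection on the $m$-th column of $\mathbf V_j$. Theorem 4 therefore applies to every such link paired with any known channel of bounded norm. If $\mathbf V_1=\mathbf V_2$, the common beam basis used for large arrays in [1], then Theorem 3 applies for all coupling matrices.

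*Dual-polarized arrays.* Consider Kronecker links $R_j^{1/2}\mathbf W_jT_j^{1/2}/\sqrt M$ with arbitrary bounded receive correlations $R_j$. In the beam-domain model of a dual-polarized array, each $T_j$ is a direct sum of $2\times2$ polarization matrices, one per direction. Theorem 3 allows these matrices to depend arbitrarily on the direction and the user.

*Overlapping eigenspaces.* Let $T_j=\alpha_jI+\alpha_j'P_j$, where $\alpha_j,\alpha_j'\ge0$ and $P_1,P_2$ are arbitrary orthogonal projections. Any two projections have a common decomposition into blocks of size at most two [22]. Hence Theorem 3 applies for all principal angles between the subspaces.

### B. What Is Not Proved

We do not treat more than two users, a nonzero mean on the fading antennas, or two fading users whose correlations violate Assumption 2. We also do not optimize the rate at which $\delta_\tau(M)$ vanishes.

Some structure is necessary for our method, because (5) is false for general admissible matrices. Take $Q=I$, $w_1=w_2=\frac12$ and
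$$u_+=\tfrac34I,\quad u_1=\operatorname{diag}(\tfrac34,\tfrac12),\quad u_2=\operatorname{diag}(\tfrac12,\tfrac34),\quad v_{1,2}=\tfrac12I\pm\tfrac1{48}\begin{pmatrix}3&4\\4&-3\end{pmatrix}.$$
These matrices are admissible with $D=0$. For $X\sim\mathcal{CN}(0,\operatorname{diag}(1+t,1-t))$, the left side of (5) is $7t^2/48^2+O(t^3)$, which is positive for small $t\ne0$. The same holds for a bounded approximation of $X$. This example does not show that Gaussian coding is suboptimal outside our class. That question remains open.

## V. Conclusion

For two users with paired beams, free deterministic equivalents give the downlink capacity region to first order in the number of antennas. Gaussian superposition and dirty paper coding attain it. If one channel is known, the same is true of the sum capacity under general jointly correlated fading. The main remaining case is that of two fading users with unrestricted transmit correlations.

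## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* By (1), $dx=(I+xQ)\,du\,(I+Qx)$. Also $dG=\operatorname{tr}(Q(I+xQ)^{-1}dx)$. These give the formula for $d\Phi_Q$.

Let $\xi_x=\mathbb E[X-Qx^{1/2}Z\mid Y_x,W]$. Since
$$X-Qx^{1/2}Z=(I+Qx)X-Qx^{1/2}Y_x,$$
the error of this estimate is $(I+Qx)(X-\mathbb E[X|Y_x,W])$. Comparing second moments gives
$$\Gamma_Q(x|W)=\hat K-Q-\mathbb E\,\xi_x\xi_x^H.$$
Realize the SNR $x+x'$ by adding an independent observation of SNR $x'$. Then $\mathbb E[\xi_{x+x'}|Y_x,W]=\xi_x$. All the stated inequalities follow from Jensen's inequality. ∎

*Lemma 2.* Drop the index $j$, and let $c$ denote constants depending on $\tau$. First let $\|Q\|\le B$ with $B\ge1$. In $\log\det(I+\mathbf H^H\mathbf HQ)$, replace $\mathbf h_i\mathbf h_i^H$ by $\gamma_iT_i/M$ for $i=1,\dots,N$ in turn.

At step $i$, let $x$ be the sum of all the other terms. Put $\Sigma=Q(I+xQ)^{-1}\preceq Q$ and $a=\operatorname{tr}(T_i\Sigma)/M$. The replacement lowers the expectation by
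$$\mathbb E\log(1+\mathbf h_i^H\Sigma\mathbf h_i)-\mathbb E\log\det(I+\gamma_i\Sigma T_i/M).$$
Given $\Sigma$, the form $\mathbf h_i^H\Sigma\mathbf h_i$ has mean $a$ and variance at most $\tau^2B^2/M$. Removing one row changes $a$ by at most $\tau B/M$, so $\operatorname{Var}a\le cB^2/M$ by the Efron–Stein inequality. The displayed difference is therefore
$$\log(1+\mathbb Ea)-\gamma_i\mathbb Ea+O(B^2/\sqrt M).$$
We have
$$\log(1+a)\le\gamma a+\varphi(\gamma),\quad\text{with equality at }\gamma=1/(1+a).\tag{10}$$
Since $\mathbb Ea$ depends only on $\gamma_1,\dots,\gamma_{i-1}$, equality can be arranged at every step. Hence $|C(Q)-V(Q)|\le cB^2\sqrt M$.

For general $Q$, cap its eigenvalues at $B$. The removed part has rank at most $\operatorname{tr}Q/B$. By Jensen's inequality, its removal changes each of $C$ and $V$ by at most $(\operatorname{tr}Q/B)\log(1+cB)$. Take $B=M^{1/6}$. ∎

## Appendix B: Proof of Theorem 1

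Drop the index $j$, and let $c$ denote constants depending on $\tau$ and $B$. We use the Gaussian transport and logarithmic Sobolev inequalities [23], [24]. If $\nu$ has density $p$ with respect to the standard complex Gaussian law $\nu_0$, then
$$W_2^2(\nu,\nu_0)\le D(\nu\|\nu_0)\le\mathbb E_\nu\|\partial\log p/\partial\bar g\|^2.\tag{11}$$

Fix $\eta\in(0,1)$ and an integer $L$ with $L\eta\ge4$, and let $M\ge L$. Divide the fading antennas into $L$ groups of size at most $2\tau M/L$. We replace one group at a time by a Gaussian observation, at all $n$ times simultaneously. Sums over $(t,i)$ refer to the current group.

A *state* is a pair $(U',O)$. The discrete variable $U'$ contains $U$. The observation $O$ consists of the known antennas, the groups not yet replaced together with their fading vectors, and the replacements made so far. The SNRs of the replacements may depend on $U'$. All fading and noise in $O$ are independent of $(U',X)$.

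With an extra observation $Y^s=\sqrt sX+Z$, define
$$I(s)=I(X;O,Y^s|U'),\qquad p(s)=\frac{nMB}{\eta}(s-\eta)^2,\qquad\Psi=\min_{s\ge0}\{I(s)+p(s)\}.$$
The total MMSE $m(s)=I'(s)$ lies in $[0,nMB]$. Hence $|\Psi-I(0)|\le\eta nMB$, and a minimizer $s_0$ lies in $[\eta/2,\eta]$.

**Step 1: stability at the minimizer.** Write $O=(O_0,O_1)$, where $O_1$ is the current group or its replacement. Put $\mathcal F=(U',O_0,Y^{s_0})$ and $\mu^0=\mathbb E[X|\mathcal F]$. Let $\mu_t$ and $\Sigma_t$ be the mean and covariance of $X_t$ given $(\mathcal F,O_1)$.

We have $-m'(s_0)\ge\sum_t\mathbb E\|\Sigma_t\|_F^2$ [25]. The second-order condition at $s_0$ therefore gives
$$\sum_t\mathbb E\|\Sigma_t\|_F^2\le2nMB/\eta.\tag{12}$$

Let $m_0(s)$ be the total MMSE without $O_1$. For every $s$, the information that $O_1$ adds lies in $[0,cnM/L]$. For $0<\delta\le\eta/2$, it follows that
$$\delta m_0(s_0)\le\int_{s_0-\delta}^{s_0}m_0\le\int_{s_0-\delta}^{s_0}m+\frac{cnM}L\le\delta m(s_0)+\frac{nMB\delta^2}\eta+\frac{cnM}L.$$
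The last inequality uses minimality and $m(s_0)=-p'(s_0)$. Taking $\delta=\sqrt{\eta/L}$ gives
$$\mathbb E\|\mu-\mu^0\|^2=m_0(s_0)-m(s_0)\le cnM/\sqrt{L\eta}.\tag{13}$$
Define
$$\xi_{ti}=T_i^{1/2}(X_t-\mu_t^0)/\sqrt M,\qquad a_{ti}=\|\xi_{ti}\|^2\le A:=4\tau B.$$

**Step 2: part (a).** Let $O_1$ have SNR $\bigoplus_t\sum_i\gamma_{ti}T_i/M$, and take $s_0$ for this state. Let $R$ be the actual group. The maximum entropy bound and (10) give
$$I(X;R|\mathcal F)\le\sum\log(1+\mathbb Ea_{ti})\le\sum\big(\gamma_{ti}\mathbb Ea_{ti}+\varphi(\gamma_{ti})\big).$$
The information in a Gaussian observation is at least the trace of its SNR times the final MMSE matrix. Thus
$$I(X;O_1|\mathcal F)\ge\sum\gamma_{ti}\mathbb Ea_{ti}-\frac cL\mathbb E\|\mu-\mu^0\|^2.$$
By (13), $\Psi$ with $R$ exceeds $\Psi$ with $O_1$ by at most $\sum\varphi(\gamma_{ti})+cnM/(L\sqrt{L\eta})$. Summing over the groups proves (a), once $\eta$ is small and $L$ is large.

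**Step 3: a lower bound for the actual group.** Now take $O_1=R$ and the corresponding $s_0$. Write $\mathbf h_{ti}=T_i^{1/2}g_{ti}/\sqrt M$ with $g_{ti}$ standard. Subtracting $\mathbf h_{ti}^H\mu_t^0$ from the outputs leaves $\hat Y_{ti}=g_{ti}^H\xi_{ti}+Z_{ti}$. Given $(X,\mathcal F)$, these are independent Gaussians of variances $1+a_{ti}$. Therefore
$$I(X;R|\mathcal F)=h(\hat Y|\mathcal F)-I(g;\hat Y|\mathcal F)-h(Z)\ge\sum\mathbb E\log(1+a_{ti})-I(g;\hat Y|\mathcal F).$$
Apply (11) to the law of $g$ given $(\hat Y,\mathcal F)$. This gives
$$I(g;\hat Y|\mathcal F)\le\sum\mathbb E\big\|\mathbb E[\bar Z_{ti}\xi_{ti}\mid\mathcal F,R]\big\|^2.$$
Separate $\xi_{ti}$ into its conditional mean and its fluctuation. By Cauchy–Schwarz and $\mathbb E|Z_{ti}|^4=2$, each summand is at most
$$c\Big(\mathbb E\|\Sigma_t\|_F^2/M^2+\mathbb E\|\mu_t-\mu_t^0\|^2/M\Big)^{1/2}.$$
Using (12), (13) and Jensen's inequality over $t$, we obtain
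$$I(X;R|\mathcal F)\ge\sum\mathbb E\log(1+a_{ti})-\frac{cnM}L(L\eta)^{-1/4}.\tag{14}$$

We next describe the $a_{ti}$ with few bits, using Maurey's sampling method [26]. Write $a_{ti}=\sum_m\ell_{im}\alpha_{tm}$, where
$$\alpha_{tm}=(X_t-\mu^0_t)^HA_m(X_t-\mu^0_t)/M,\qquad\sum_m\alpha_{tm}\le A.$$
For each $t$, draw $L$ independent indices. Each equals $m$ with probability $\alpha_{tm}/A$, and otherwise equals a null index with $\ell_{im}=0$. Let $\hat a_{ti}$ be $A$ times the average of $\ell_{im}$ over the draws, and let $\sigma$ list all the draws. Then
$$\mathbb E|\hat a_{ti}-a_{ti}|\le A/\sqrt L,\qquad H(\sigma)\le nL\log(\tau M+1).$$

Set $\beta_{ti}=1/(1+\hat a_{ti})$, and let $O_1'$ have SNR $\bigoplus_t\sum_i\beta_{ti}T_i/M$. We have
$$I(X;O_1'|\mathcal F,\sigma)\le\sum\mathbb E\beta_{ti}a_{ti},\qquad\beta_{ti}a_{ti}+\varphi(\beta_{ti})\le\log(1+a_{ti})+2|a_{ti}-\hat a_{ti}|.$$
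Together with (14), these give
$$I(X;R|\mathcal F)\ge I(X;O_1'|\mathcal F,\sigma)+\sum\mathbb E\varphi(\beta_{ti})-\frac{cnM}L(L\eta)^{-1/4}.\tag{15}$$

**Step 4: restoring independence.** The variable $\sigma$ depends on the randomness in $\mathcal F$, so we do not yet have a state. Let $\omega$ collect the standard Gaussian variables that generate $O^*=(O_0,Y^{s_0},O_1')$.

Let $P$ be the present law of $(U',X,\sigma,\omega)$. Let $\tilde P$ have the same marginal on $(U',X,\sigma)$, with $\omega$ independent of it. Then $D(P\|\tilde P)\le H(\sigma)$. Under $\tilde P$, the pair $((U',\sigma),(O_0,O_1'))$ is a state, which we take as the new state.

Let $k(o|x)$ be the channel density of $O^*$ under $\tilde P$, given $(U',\sigma)$. Define
$$q(o)=\int k(o|x)\,P(dx|U',\sigma),\qquad f=\log\frac{k(O^*|X)}{q(O^*)}.$$
Then $\mathbb E_{\tilde P}f=I_{\rm new}(s_0)$. By data processing, $-\mathbb E_P\log q\le h_P(O^*|U',\sigma)+H(\sigma)$. The chain rule now gives
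$$\mathbb E_Pf\le I(X;O_0,Y^{s_0}|U')+I(X;O_1'|\mathcal F,\sigma)+H(\sigma).\tag{16}$$

Let $\mathbf A$ be the total observation matrix of $O^*$. Then
$$f=-\log\int\exp\big(\|Z\|^2-\|\mathbf A(X-x)+Z\|^2\big)\,P(dx|U',\sigma).$$
Since $\|X_t-x_t\|^2\le4BM$, differentiation gives
$$\|\nabla_\omega f\|^2\le c\sum_t\big(M+M\|\mathbf H_t\|^2+\|Z_t\|^2\big),$$
where $\mathbf H_t$ and $Z_t$ refer to the fading antennas in $O_0$.

Under $\tilde P$, we have $\mathbb E\|\mathbf H_t\|^2\le c$, by comparison with an i.i.d. Gaussian matrix. By (11), the two versions of $\omega$ can be coupled, given $(U',X,\sigma)$, with mean squared distance at most $H(\sigma)$. The supremum of $\|\nabla_\omega f\|^2$ on the segment joining them has expectation at most $c(nM+H(\sigma))$. Hence
$$|\mathbb E_Pf-\mathbb E_{\tilde P}f|\le c\sqrt{H(\sigma)(nM+H(\sigma))}.\tag{17}$$

Combining (15)–(17), for large $M$,
$$\Psi_{\rm old}\ge\Psi_{\rm new}+\sum\mathbb E\varphi(\beta_{ti})-\frac{cnM}L(L\eta)^{-1/4}-cnM\sqrt{\frac{L\log M}M}.$$
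Sum over the $L$ groups, and let $S$ collect their variables $\sigma$. The total error is at most
$$cnM\big(\eta+(L\eta)^{-1/4}+L^{3/2}\sqrt{(\log M)/M}\big),$$
and $H(S)\le nL^2\log(\tau M+1)$. Choosing $\eta$, then $L$, then $M$ proves (b). ∎

## Appendix C: Proofs of Lemmas 3 and 4

*Lemma 3.* Put $e_1=a_2-f_2$, $e_2=a_1-f_1$ and $n_j=f_j-w_j(z-v_j)$. These matrices are positive semidefinite, and
$$u_+-z=e_1+e_2,\qquad u_j-z=e_j-f_j,\qquad w_j(v_j-z)=n_j-f_j,\qquad n_1+n_2=D.$$
In particular, $z\in\mathcal U_Q$. For each of the five matrices $y$, let $y^t=z+t(y-z)$. The order $v_j^t\preceq u_j^t\preceq u_+^t$ holds for all $t\in[0,1]$.

The left side of (5) vanishes when all five matrices equal $z$. By Lemma 1, it therefore equals
$$\int_0^1\sum_j\operatorname{tr}\Big(e_j\big(\Gamma_Q[u_+^t]-\Gamma_Q[u_j^t]\big)+f_j\big(\Gamma_Q[u_j^t]-\Gamma_Q[v_j^t]\big)+n_j\Gamma_Q[v_j^t]\Big)dt.$$
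The first two terms are nonpositive by monotonicity. The third terms sum to at most $\operatorname{tr}(D(\hat K-Q))$. ∎

*Lemma 4.* Let $\rho$ be the common off-diagonal entry of $u_1,u_2,u_+$. If $\rho=0$, or in the scalar case, put $\Pi=0$.

Otherwise rescale the basis so that $\rho=1$. Then $D_{12}=-d$, where $d=\sum_jw_j(1-\vartheta_j)$. Since $D\succeq0$, a further rescaling that preserves $\rho$ gives $D_{11},D_{22}\ge d$. In this case put $\Pi=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

Let $v_j^\flat=v_j-(1-\vartheta_j)\Pi$. The matrices $v_j^\flat,u_j,u_+$ differ by diagonal matrices, and
$$u_++w_1v_1^\flat+w_2v_2^\flat-u_1-u_2\succeq0.\tag{18}$$
Define $y_j=v_j^\flat+a_j/w_j$, with infinite diagonal entries if $w_j=0$. By (18),
$$y_1\succeq u_2+\frac{w_2}{w_1}(u_2-v_2^\flat)\succeq u_2,\qquad y_2\succeq u_1+\frac{w_1}{w_2}(u_1-v_1^\flat)\succeq u_1.\tag{19}$$

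Let $z$ have off-diagonal entry $\rho$, and let its diagonal be the entrywise minimum of the diagonals of $u_+,y_1,y_2$. The diagonal matrices $\hat f_j=w_j(z-v_j^\flat)$ satisfy $0\preceq\hat f_j\preceq a_j$ and
$$\hat f_1+\hat f_2\preceq z-(u_1+u_2-u_+)\preceq a_1+a_2.$$
We can therefore enlarge them to diagonal matrices $f_j\preceq a_j$ with $f_1+f_2=z-(u_1+u_2-u_+)$. Since $v_j\succeq v_j^\flat$, all of (4) holds, except possibly $z\succeq0$.

That inequality is clear if $z\succeq u_1$ or $z\succeq u_2$. Otherwise $z_{ii}<(u_1)_{ii}$ and $z_{kk}<(u_2)_{kk}$ for some $i,k$. By (19), we then have $w_1,w_2>0$, $i\ne k$, and
$$z_{ii}=(y_1)_{ii}\ge\nu:=(u_2)_{ii},\qquad z_{kk}=(y_2)_{kk}\ge\mu:=(u_1)_{kk}.$$
It also follows that $(a_2)_{ii}>0$ and $(a_1)_{kk}>0$. If $\rho=0$, we are done. Let $\rho=1$, so that $\mu,\nu>0$, and put $r=w_2/w_1$.

By (6) and $v_1\succeq0$, we have $(v_1)_{ii}\ge\vartheta_1/\mu$. Using this, (6) and (19),
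$$z_{ii}\ge\vartheta_1/\mu-(1-\vartheta_1),\qquad z_{kk}\ge\mu+(1-\vartheta_1)(1+\mu)/r.$$
Thus $1-\mu z_{ii}\le r(z_{kk}-\mu)$.

Suppose that $z_{ii}z_{kk}<1$. Then $(z_{kk}-\mu)/z_{kk}<r(z_{kk}-\mu)$, so $rz_{kk}>1$. Exchanging the users gives $z_{ii}/r>1$. Multiplying these inequalities contradicts the supposition. Hence $z\succeq0$. ∎

## Appendix D: Proof of Theorem 2

**Step 1: reduction to five matrices.** Put $b_+=b_2+\Lambda_0$. By (2) and (7),
$$u_{Q_1}(b_+)=\kappa u_{Q_1}(b_1)+\Lambda_1.$$
So there is a matrix $b'$ with $u_{Q_1}(b')=\kappa u_{Q_1}(b_1)$ and $b_1\preceq b'\preceq b_+$. We have
$$\Phi_{Q_1}(b_2|W)\le\Phi_{Q_1}(b_+|W),\qquad\Phi_{Q_1}(b'|W)\le\kappa\Phi_{Q_1}(b_1|W).$$
The first inequality follows from (2). The second follows from Lemma 1, which makes $\Phi_{Q_1}[\,\cdot\,|W]$ concave on rays from zero.

Join $b'$ to $b_+$ by the path $u_{Q_1}(x(t))=u_{Q_1}(b')+t\Lambda_1$. Since $\Lambda_1(Q-Q_1)=0$, equations (1) and (2) give $u_Q(x(t))=u_Q(b')+t\Lambda_1$. For the same reason,
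$$\operatorname{tr}\big(\Lambda_1\Gamma_{Q_1}(x|W)\big)=\operatorname{tr}\big(\Lambda_1\Gamma_Q(x|W)\big)\le\operatorname{tr}\big(\Lambda_1\Gamma_Q(x)\big).$$
Integrating along the path yields
$$\Phi_{Q_1}(b_+|W)-\Phi_{Q_1}(b'|W)\le\Phi_Q(b_+)-\Phi_Q(b').$$
The left side of (8) is therefore at most the left side of (5), with
$$v_j=u_Q(x_j),\qquad u_1=u_Q(b'),\qquad u_2=u_Q(b_2),\qquad u_+=u_Q(b_+).$$
These matrices are admissible, with $a_1=\Lambda_1$ and $D=\Lambda_2$. By Lemma 3, it remains to show that they split.

**Step 2: direct cases.** If $v_2=u_2$, take $f_1=a_1$, $f_2=0$ and $z=u_2$. Then $f_1-w_1(z-v_1)=D$, so (4) holds. This proves the theorem under (i).

Suppose next that $a_1=0$. Then $w_1(v_1-u_2)\succeq w_2(u_2-v_2)\succeq0$. If $w_1=0$, this forces $v_2=u_2$, which was just treated. If $w_1>0$, take $f_1=0$, $f_2=v_1-u_2$ and $z=v_1$. Then $f_2-w_2(z-v_2)=D$, so (4) holds. The case $a_2=0$ is symmetric.

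Under (ii) we work block by block. Scalar blocks split by Lemma 4. It remains to treat a $2\times2$ block on which $\Lambda_0\ne0$ and $\Lambda_1\ne0$. We verify (6) according to the rank of $Q$ on that block.

**Step 3: singular $Q$.** If $Q=0$, then $v_1=(\theta_1/\kappa)u_1$ and $v_2=\theta_2u_2$. Any basis diagonalizing the two positive semidefinite forms $a_1,a_2$ gives (6).

Let $Q=qq^H\ne0$, so that $Q_1=tQ$ for some $t\in[0,1]$. Choose a nonzero vector $e\perp q$. Put $c=q^Hb_1q$, and write $b_1=b^0+b^1$, where $b^1=b_1qq^Hb_1/c$ (zero if $c=0$). Then $b^0$ is a nonnegative multiple of $ee^H$, and
$$v_1=\theta_1b^0+\frac{\theta_1}{1+\theta_1c}b^1,\qquad u_1=\kappa b^0+\frac{\kappa}{1+tc+(1-t)\kappa c}b^1.$$
The ratio $\vartheta_1$ of the coefficients of $b^1$ lies in $[\theta_1/\kappa,1]$. Hence $\vartheta_1u_1-v_1$ is a nonnegative multiple of $ee^H$. The same computation with $\kappa=1$ applies to user 2.

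If $t<1$, then $a_1=\Lambda_1$ is a multiple of $ee^H$. If $t=1$, then $a_2=\Lambda_0$ is such a multiple. So one basis diagonalizes $a_1$, $a_2$ and $ee^H$, and (6) holds in it.

**Step 4: invertible $Q$.** Both $Q_1$ and $Q-Q_1$ are singular, so $Q_1=ss^H$ and $Q-Q_1=qq^H$ with $q,s$ linearly independent. Put $P=Q^{-1}$. Then $q^HPs=0$, and $P-u_Q(b)=P(I+Qb)^{-1}\succ0$ for every $b\succeq0$.

Take $\xi_1=q$ and $\xi_2=(I+Qb_2)s$. We have $a_1\xi_1=0$, and $a_2\xi_2=0$ by (1). Also $\xi_1^H(P-u_2)\xi_2=q^HPs=0$. Thus $\xi_1,\xi_2$ form a basis in which $a_1,a_2,P-u_1,P-u_2$ are all diagonal.

We use the following identity. Suppose that $xs'=\theta bs'$ for a vector $s'$ and some $\theta\in(0,1]$. Put $\xi=(I+Qb)s'$, $u=u_Q(b)$, $v=u_Q(x)$ and $\Delta=\det(I+xQ)\ge1$. In dimension two,
$$(I+xQ)^{-1}=\big(I+\operatorname{adj}(Q)\operatorname{adj}(x)\big)/\Delta.$$
Since $bs'=u\xi$ and $Ps'=(P-u)\xi$, equation (1) gives
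$$(u-v)\xi=(1-\theta)(I+xQ)^{-1}bs'=\frac{1-\theta}{\Delta}\Big(u+\frac{\det(xQ)}\theta(P-u)\Big)\xi.\tag{20}$$
Suppose also that $\xi$ is a basis vector and $P-u$ is diagonal. With $\vartheta=1-(1-\theta)/\Delta\in[0,1]$, equation (20) shows that $v_{12}=\vartheta u_{12}$ and $\xi^Hv\xi\le\vartheta\,\xi^Hu\xi$.

For user 2, apply this with $(x,b,\xi)=(x_2,b_2,\xi_1)$. This is allowed because $x_2=\theta_2b_2$.

For user 1, the vector $(I+Qb')^{-1}\xi_2$ is $P$-orthogonal to $q$, because $P-u_1$ is diagonal. It is therefore a multiple of $s$. Apply $u_{Q_1}(b')=\kappa u_{Q_1}(b_1)$ to $s$, using $u_{Q_1}(x)s=xs/(1+s^Hxs)$. This gives
$$x_1s=\theta b's,\qquad\theta=\theta_1\frac{1+s^Hb_1s}{\kappa(1+s^Hb's)}\in(0,1].$$
So (20) applies with $(x,b,\xi)=(x_1,b',\xi_2)$.

Finally $(a_1)_{11}=(a_2)_{22}=0$, so these are all the conditions required in (6). ∎

## Appendix E: Proofs of Theorems 3 and 4

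By symmetry, scaling and continuity in $\lambda$, it suffices to take $\lambda=(\kappa,1)$ with $\kappa\ge1$.

**Achievability.** Marton's inner bound [13], [27, Proposition 8.1] contains all nonnegative rate pairs with $R_j<I(U_0,U_j;Y_j)$ and
$$R_1+R_2<\min_jI(U_0;Y_j)+I(U_1;Y_1|U_0)+I(U_2;Y_2|U_0)-I(U_1;U_2|U_0).$$
Here the channel state is part of the output, and time sharing is allowed. For a Gaussian policy, these quantities are those of Section II-D with $C_j$ in place of $V_j$.

Let $\bar R_1$ and $\bar R$ be the bounds on $R_1$ and $R_1+R_2$. If $\bar R\ge\bar R_1$, the pair $(\bar R_1,\bar R-\bar R_1)$ is achievable. Otherwise the single-user pair $(\bar R_1,0)$ is achievable. In either case the weighted rate is at least $(\kappa-1)\bar R_1+\bar R$. Lemma 2 gives the lower bound in (9).

**Converse, Step 1: bounded inputs.** Fix $\varepsilon>0$ and a reliable code with messages $W_1,W_2$. Replace $X_t$ by zero whenever $\|X_t\|^2>BM$. On average, this affects at most a fraction $1/B$ of the times.

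The original output can be simulated from the new output, the set of affected times, and separate observations of the affected symbols. By the maximum entropy bound and concavity, $I(W_j;Y_j|\mathbf H_j)$ decreases by at most
$$n\log2+nMB^{-1}\log(1+c_\tau B).$$
This is at most $\varepsilon nM$ for large $B$ and $M$. From now on $X$ denotes the truncated input.

**Step 2: deterministic channels.** Apply Theorem 1(b) to receiver $j$ with $U=W_j$. We obtain $S_j$ and $\beta_j$, and put $S=(S_1,S_2)$. Further conditioning on $S$ only decreases the Gaussian information in that bound.

Fix a value of $S$, and compute all information quantities under the conditional law. Put $b_j=b_j(\beta_j)$ and $I_j=I(X;Y_j|\mathbf H_j)$. We have
$$J(b_2)-J(b_2|W_2)=I(W_2;Y_{b_2})\le J(b_2|W_1)+I(W_1;W_2).$$
The average of the last term over $S$ is at most $H(S)\le2\varepsilon nM$. Fano's inequality now gives
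$$n(\kappa R_1+R_2)\le\mathbb E_S\,\Omega+O(\kappa\varepsilon nM)+o(n),\tag{21}$$
where
$$\Omega=\kappa\big[I_1-J(b_1|W_1)-\varphi(\beta_1)\big]+I_2-J(b_2)+J(b_2|W_1)-\varphi(\beta_2).$$

**Step 3: a Gaussian optimization problem.** For Theorem 3, let the blocks be the spaces $\mathcal S_p$ at each time. For Theorem 4, let them be the $n$ channel uses. Let $K$ be the block diagonal part of $\hat K$ plus $\varepsilon I$. The maximum entropy bound and Fischer's inequality give $J(x)\le G(x,K)$ for block diagonal $x$. By Theorem 1(a),
$$I_j\le V_j(K)+\varepsilon nM.\tag{22}$$

Define $V_j^\beta(Q)=\min_{0<\gamma\le\beta_j}F_j(\gamma,Q)$, where the inequalities are entrywise. The minimizer $\gamma_j$ is unique by strict convexity in $\log\gamma$. By Danskin's theorem, the gradient of $V_j^\beta$ is $u_Q(x_j)$, where $x_j=b_j(\gamma_j)\preceq b_j$. For $\alpha\in[0,1]$, put
$$\begin{aligned}L_\alpha(Q_1,Q)={}&(1-\alpha)V_1^\beta(Q)+(\kappa-1+\alpha)V_1(K)-\kappa F_1(\beta_1,Q_1)\\&+\alpha V_2^\beta(Q)+(1-\alpha)V_2(K)-F_2(\beta_2,Q)+G(b_2,Q_1).\end{aligned}$$

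Choose block diagonal matrices $0\preceq Q_1\preceq Q\preceq K$ maximizing $\min\{L_0,L_1\}$. Apply the minimax theorem to the directional derivatives at this point. It gives an $\alpha$ such that $L_\alpha=\min\{L_0,L_1\}$ and $L_\alpha$ has no feasible direction of first-order increase.

Since $K\succ0$, the constraints are strictly feasible. Hence there are block diagonal multipliers satisfying (7), with $w_1=1-\alpha$ and $w_2=\alpha$, and also $\Lambda_2(K-Q)=0$.

Condition (ii) of Theorem 2 holds under Assumption 2, and condition (i) holds when $N_2=0$. Moreover,
$$\operatorname{tr}\big(\Lambda_2(\hat K-Q)\big)\le\operatorname{tr}\big(\Lambda_2(K-Q)\big)=0.$$
In $\Omega$, bound a weight $w_j$ of $I_j$ by Theorem 1(a) at $\gamma_j$, and bound the remaining weight by (22). Theorem 2 with $W=W_1$ then gives
$$\Omega\le\min\{L_0,L_1\}+(\kappa+1)\varepsilon nM.\tag{23}$$

**Step 4: construction of a policy.** We first show that, for $Q'\preceq Q$,
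$$V_j^\beta(Q)-F_j(\beta_j,Q')\le V_j(Q)-V_j(Q').\tag{24}$$
Let $\gamma^*$ minimize $F_j(\cdot,Q)$ without the constraint $\gamma\le\beta_j$, and put $d=(\gamma^*-\beta_j)_+$. The matrix $Q(I+bQ)^{-1}$ increases with $Q$ and decreases with $b$. Compare the derivatives along the segments from $\gamma^*-d$ to $\gamma^*$ and from $\beta_j$ to $\beta_j+d$. The first segment lies below the second, and they agree on the support of $d$. Therefore
$$F_j(\gamma^*,Q)-F_j(\gamma^*-d,Q)\ge F_j(\beta_j+d,Q')-F_j(\beta_j,Q').$$
Since $\gamma^*-d\le\beta_j$, this proves (24).

Now take independent Gaussian vectors $U_0,U_1,\zeta$ with covariances $K-Q$, $Q-Q_1$ and $I$. Set
$$X=U_0+U_1+Q_1^{1/2}\zeta,\qquad U_2=\zeta+Q_1^{1/2}u_{Q_1}(b_2)U_1.$$
This is Costa's choice [28] for the channel $b_2$. The vector $U_2$ differs from a linear function of $(Y_{b_2},U_0)$ by the error in estimating $\zeta$ from $b_2^{1/2}Q_1^{1/2}\zeta+Z$. That error is independent of $(Y_{b_2},U_0)$, so
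$$I(U_2;Y_{b_2}|U_0)-I(U_2;U_1|U_0)=G(b_2,Q_1).$$
With $Q_2=\operatorname{Cov}(X|U_0,U_2)\preceq Q$, this becomes
$$F_2(\beta_2,Q)-G(b_2,Q_1)=F_2(\beta_2,Q_2)+I(U_1;U_2|U_0).$$
Substitute this into $L_\alpha$, and use (24) and $F_j\ge V_j$. For every $\alpha\in[0,1]$, we obtain
$$\begin{aligned}L_\alpha\le{}&(\kappa-1)[V_1(K)-V_1(Q_1)]+\alpha[V_1(K)-V_1(Q)]+(1-\alpha)[V_2(K)-V_2(Q)]\\&+\sum_j[V_j(Q)-V_j(Q_j)]-I(U_1;U_2|U_0).\end{aligned}$$

All matrices here are block diagonal in time. Taking $S$ and a uniform time index as the time-sharing variable defines a Gaussian policy of power at most $(1+\varepsilon)M$. Rescaling its input to power $M$ changes each single-use $V_j$ by at most $\varepsilon M$ and leaves $\iota$ unchanged.

Average over $S$, and then minimize over $\alpha\in\{0,1\}$. By (3), (21) and (23),
$$\kappa R_1+R_2\le\mathcal V(\kappa,1)+O(\kappa\varepsilon M)+o(1).$$
The implied constant is absolute, and the bound holds for all $M\ge M_0(\tau,\varepsilon)$. Letting $n\to\infty$ completes the proof. ∎

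## References

[1] A.-A. Lu, X. Q. Gao and C. Xiao, "Free deterministic equivalents for the analysis of MIMO multiple access channel," *IEEE Trans. Inf. Theory*, 2016.

[2] W. Weichselberger, M. Herdin, H. Özcelik and E. Bonek, "A stochastic MIMO channel model with joint correlation of both link ends," *IEEE Trans. Wireless Commun.*, 2006.

[3] H. Weingarten, Y. Steinberg and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, 2006.

[4] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, 2014.

[5] D. Tse and R. Yates, "Fading broadcast channels with state information at the receivers," *IEEE Trans. Inf. Theory*, 2012.

[6] A. Jafarian and S. Vishwanath, "On the capacity of one-sided two user Gaussian fading broadcast channels," arXiv:0810.0503.

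[7] A. Lapidoth, S. Shamai and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," arXiv:cs/0605079.

[8] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty," *IEEE Trans. Inf. Theory*, 2016.

[9] Y. Wang and M. K. Varanasi, "Degrees of freedom of the two-user MIMO broadcast channel with private and common messages under hybrid CSIT models," arXiv:1603.06910.

[10] F. Zhang, K.-H. Ngo, S. Yang and A. Nosratinia, "Transmit correlation diversity: Generalization, new techniques, and improved bounds," arXiv:2104.09711.

[11] A. Bennatan and D. Burshtein, "On the fading-paper achievable region of the fading MIMO broadcast channel," *IEEE Trans. Inf. Theory*, 2008.

[12] Y. Wu, S. Jin, X. Gao, M. R. McKay and C. Xiao, "Transmit designs for the MIMO broadcast channel with statistical CSI," arXiv:1406.7623.

[13] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

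[14] M. Huang, Y. Liu and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

[15] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, 2019.

[16] J. Barbier and N. Macris, "The adaptive interpolation method," *Probab. Theory Relat. Fields*, 2019.

[17] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[18] R. Bustin, M. Payaró, D. P. Palomar and S. Shamai, "On MMSE properties and I-MMSE implications in parallel MIMO Gaussian channels," arXiv:1203.5638.

[19] G. Reeves, H. D. Pfister and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," *Proc. IEEE ISIT*, 2018.

[20] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. Henri Poincaré Probab. Stat.*, 2013.

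[21] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2006.

[22] P. R. Halmos, "Two subspaces," *Trans. Amer. Math. Soc.*, 1969.

[23] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[24] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, 1975.

[25] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," arXiv:0903.1945.

[26] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, 1980–1981.

[27] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[28] M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.
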